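# Self-Bound Spinor Boson Droplets From the Many-Body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-1 Bose gases have been predicted to form droplets stabilized by spin fluctuations. The prediction assumes a condensate with a fixed spinor, treats the fluctuations locally, and discards a density mode of imaginary frequency. We prove the existence of spinor droplets from the $N$-body Hamiltonian without these assumptions, for any integer spin and any quadratic Zeeman shift. At weak coupling, matching upper and lower bounds show that the ground state energy is given by a functional of unmagnetized spinor fields. Above a critical atom number, there is a bound state containing almost all of the atoms. The polar and antiferromagnetic spin-1 functionals follow as a limiting case. For higher spins, the fluctuations also select the spin order of the liquid. For spin 2 at zero field we obtain the complete bulk phase diagram in the contact limit, with a first-order transition between cyclic and uniaxial nematic liquids at which the density changes by a factor $2/3$.

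## I. INTRODUCTION

The Lee-Huang-Yang (LHY) energy is usually a small correction to the mean-field (MF) energy of a Bose gas. Petrov observed that it can arrest collapse when separate couplings control the two terms [1]. The resulting droplets have been seen in dipolar gases and in binary mixtures [2].

Yoğurt, Keleş and Oktel proposed that spin fluctuations play this role in a spin-1 gas [3]. They inserted the LHY energy of Ref. [4] into a Gross-Pitaevskii functional and found polar and antiferromagnetic droplets. Later work treated polarized droplets [5] and one-dimensional polar droplets [6]. In all of these theories, local condensation and the local form of the LHY energy are assumed. In three dimensions, the complex contribution of the unstable density mode must also be dropped, a step that has been debated for mixtures [7].

The LHY formula itself has been proved for repulsive scalar gases [8,9], and for repulsive miscible mixtures with soft potentials [10]. These theorems concern gases at an imposed density. The rigorous result closest in structure to ours is the proof by Lieb and Solovej of Dyson's formula for the two-component charged gas [11], where Bogoliubov correlations bind a cloud in free space. We know of no published many-body proof of spinor droplets. Here the spin densities do not commute, and the MF ground states form a continuous family whose members can have different fluctuation energies.

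In this paper, we derive the droplet functional from the Schrödinger Hamiltonian in a weak-coupling limit. We allow any integer spin and arbitrary spin textures. This makes the energy functionals of Ref. [3] for antiferromagnetic coupling exact limits of a many-body problem, and it gives new droplet phases at higher spin.

Section II introduces the model and states the main theorem. Section III treats spin 1, and Section IV treats higher spins. Section V discusses the range of validity. The proof of the theorem is given in the Appendices.

## II. SPIN-$f$ GASES: BOGOLIUBOV THEORY AND THE EXACT ENERGY

We consider $N$ bosons of integer spin $f\ge1$ in $\mathbb R^3$. We set $\hbar=2M=1$ and $d=2f+1$. The Hamiltonian is

$$
H_N=\sum_i(-\nabla_i^2+Q_i)+\sum_{i<j}\Big[\lambda\,w(x_i-x_j)\,\mathbf F_i\cdot\mathbf F_j+\lambda^2v(x_i-x_j)\,G_{ij}\Big],\tag{1}
$$

and $E_N$ denotes the bottom of its spectrum. The ingredients are as follows.

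- $Q$ is the quadratic Zeeman energy $qF_z^2$, shifted so that its lowest eigenvalue is zero.
- $w=g*g$, where $g$ is real, radial, smooth and supported in $|x|\le r$. Thus $\hat w\ge0$, and we assume $c_1\equiv\hat w(0)>0$.
- $v\ge0$ is continuous, radial and supported in $|x|\le r$, with $v(0)>0$ and $\int v=1$.
- $G$ is any positive definite operator on two spins that commutes with their exchange.

The spin interaction is a sum of squares up to a constant,

$$
\sum_{i<j}w(x_i-x_j)\,\mathbf F_i\cdot\mathbf F_j=\frac12\sum_{\nu=1}^3\int dy\,(\hat S^\nu_y)^2-bN,\tag{2}
$$

where $\hat S_y^\nu=\sum_ig(x_i-y)F_i^\nu$ and $b=f(f+1)\|g\|_2^2/2$. In particular, $E_N\ge-\lambda bN$.

The liquid will have density $\rho/\lambda$ with $\rho$ of order one. At this density the MF energy confines the local order parameter $u$, normalized by $|u|^2=\rho$, to the cone

$$
\mathcal M=\{u\in\mathbb C^d:\ Qu=0,\ \langle u,\mathbf Fu\rangle=0\}.
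$$

On $\mathcal M$ the matrix $\langle F^\nu u,F^{\nu'}u\rangle$ is real. We can therefore rotate the spin axes so that the vectors $F^\nu u$ are orthogonal. They can be taken to satisfy $QF^\nu u=q_\nu F^\nu u$. Their squared norms $\sigma_\nu$ obey $\sum_\nu\sigma_\nu=f(f+1)\rho$, and the cases are:

| Field | Spinor | $\sigma_\nu/\rho$ | $q_\nu$ |
|---|---|---|---|
| $q>0$ | $\lvert0\rangle$ | $\frac{f(f+1)}2(1,1,0)$ | $(q,q,0)$ |
| $q<0$, $f=1$ | $\lvert1\rangle+e^{i\varphi}\lvert-1\rangle$ | $(1,0,1)$ | $\lvert q\rvert(1,1,0)$ |
| $q<0$, $f\ge2$ | $\lvert f\rangle+e^{i\varphi}\lvert-f\rangle$ | $(f/2,f/2,f^2)$ | $(2f-1)\lvert q\rvert(1,1,0)$ |
| $q=0$ | any unmagnetized state | depends on $u$ | $(0,0,0)$ |

Write $\langle G\rangle_u=\langle u\otimes u,G\,u\otimes u\rangle$. Adding the zero-point energy of the three spin modes gives the energy density

$$
e(u)=\frac12\langle G\rangle_u-\frac12\sum_\nu\int\frac{d^3k}{(2\pi)^3}\,\omega\big(k^2+q_\nu,\ \sigma_\nu\hat w(k)\big),\tag{3}
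$$

$$
\omega(A,x)=A+x-\sqrt{A^2+2Ax}=\frac{x^2}{A+x+\sqrt{A^2+2Ax}}.
$$

This function is real and continuous on $\mathcal M$. Since $0\le\omega\le\min(x,x^2/2A)$, it is at most $C|u|^4$ and at least $c|u|^4-C\min(|u|^2,|u|^4)$. Throughout, $c$ and $C$ denote positive constants. The droplet energy and the bulk energy per particle are

$$
E(m)=\inf\Big\{\int|\nabla u|^2+e(u):\ u\in H^1(\mathbb R^3;\mathcal M),\ \int|u|^2=m\Big\},\qquad
\mu=\inf_{u\in\mathcal M\setminus\{0\}}\frac{e(u)}{|u|^2}.\tag{4}
$$

**Theorem.** *Let $\lambda\to0$ with $f,q,g,v,G$ fixed.*

*(i) If $\lambda^{5/2}N\to m\in(0,\infty)$, then $\lambda^{3/2}E_N\to E(m)$.*

*(ii) If $\lambda^{5/2}N\to\infty$, at any rate, then $E_N/\lambda N\to\mu$.*

*(iii) In case (ii), suppose $\mu<0$ and take any states of energy $(\mu+o(1))\lambda N$. Let $Y$ be a Hermitian, exchange-symmetric operator on two spins. Then all limit points of*

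$$
\frac\lambda N\sum_{i<j}\big\langle v(x_i-x_j)Y_{ij}\big\rangle
$$

*lie between the smallest and largest values of $\langle Y\rangle_u/2|u|^2$ over the minimizers for $\mu$.*

*(iv) In case (i), suppose $E(m)<0$. Then for some $N'=N-o(N)$, the operator $H_{N'}$ with its center of mass removed has a ground state below its continuous spectrum.*

Statement (iii) identifies the density and spin order of the actual many-body liquid. Statement (iv) is self-binding in the strict sense.

The theorem gives a sharp binding criterion. We have $e\ge e_4$, where

$$
e_4(u)=\frac12\langle G\rangle_u-\frac14\sum_\nu\sigma_\nu^2\int\frac{d^3k}{(2\pi)^3}\frac{\hat w(k)^2}{k^2+q_\nu},\tag{5}
$$

and $e/e_4\to1$ at low density along any ray on which $e_4\ne0$. Hence $\mu<0$ if and only if $e_4$ is negative somewhere on $\mathcal M$. In that case, Lemma 1 below gives a critical mass $0<m_c<\infty$ such that $E(m)<0$ exactly for $m>m_c$. Otherwise $E\equiv0$.

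To compare with contact theories, we absorb the second Born term into the residual interaction

$$
X=G-\beta(\mathbf F_1\cdot\mathbf F_2)^2,\qquad\beta=\int\frac{d^3k}{(2\pi)^3}\frac{\hat w^2}{2k^2}.
$$

To second Born order, the zero-field two-body coupling is $\lambda c_1\mathbf F_1\cdot\mathbf F_2+\lambda^2X$. Since $\langle(\mathbf F_1\cdot\mathbf F_2)^2\rangle_u=\sum_\nu\sigma_\nu^2$ on $\mathcal M$,

$$
e(u)=\frac12\langle X\rangle_u+\frac12\sum_\nu\int\frac{d^3k}{(2\pi)^3}\Big[\frac{\sigma_\nu^2\hat w^2}{2k^2}-\omega(k^2+q_\nu,\sigma_\nu\hat w)\Big].\tag{6}
$$

Only the restriction of $X$ to even total spin $S$ enters. Every sufficiently small $X$ comes from a positive $G$, provided $S(S+1)\ne2f(f+1)$ for all even $S$. This holds for every $f\le13$, and we assume it whenever we prescribe $X$.

Now replace $X$ by $\delta X$ and $q$ by $\delta^2q$, and call the resulting energies $E_\delta$ and $\mu_\delta$. Appendix A shows that, as $\delta\to0$,

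$$
\delta^{-1/2}E_\delta(\delta^{-5/2}m)\to E_0(m),\qquad\delta^{-3}\mu_\delta\to\mu_0,\tag{7}
$$

and that the rescaled bulk minimizers accumulate only at those for $\mu_0$ when $\mu_0<0$. Here $E_0$ and $\mu_0$ are defined by Eq. (4) with

$$
e_0(u)=\frac12\langle X\rangle_u+\frac\alpha2\sum_\nu(c_1\sigma_\nu)^{5/2}\,I\Big(\frac{q_\nu}{c_1\sigma_\nu}\Big),\qquad\alpha=\frac{4\sqrt2}{15\pi^2},\tag{8}
$$

$$
I(t)=\frac{15}{8\sqrt2}\int_0^\infty dx\,x^2\Big[\frac1{2x^2}-\omega(x^2+t,1)\Big],\qquad I(0)=1.
$$

We call this the contact limit. The constant $\alpha$ and the function $I$ are those of Ref. [3].

## III. POLAR AND ANTIFERROMAGNETIC SPIN-1 DROPLETS

Take $f=1$ and a rotation-invariant $G$. All unmagnetized spin-1 states of a given norm are related by a rotation and a phase, so $\langle X\rangle_u=c_0\rho^2$ and $e$ depends only on $\rho$. Because $|\nabla u|\ge|\nabla|u||$, a uniform spinor is optimal and Eq. (4) becomes a scalar problem. Equation (8) reads

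$$
e_0=\frac{c_0\rho^2}2+\alpha(c_1\rho)^{5/2}\times
\begin{cases}I(t),&q\ge0,\\[2pt]\frac12[1+I(t)],&q\le0,\end{cases}
\qquad t=\frac{|q|}{c_1\rho}.
$$

These are the polar and antiferromagnetic energy densities of Ref. [3]. No term has been discarded to obtain them. The upper and lower bounds agree without any contribution from the density mode.

By Eq. (5), the exact condition for binding at large $m$ is

$$
c_0+\chi\int\frac{d^3k}{(2\pi)^3}\,\hat w^2\Big(\frac1{k^2}-\frac1{k^2+|q|}\Big)<0,
$$

with $\chi=1$ for $q>0$ and $\chi=1/2$ for $q<0$. In the contact limit the integral equals $c_1^2\sqrt{|q|}/4\pi$, so the condition is $c_0<0$ and $|q|<(4\pi c_0/\chi c_1^2)^2$. In the units of Ref. [3], the polar threshold is $t_1=512/25\pi^2\approx2.08$. The value near $1.5$ found there for a finite droplet lies below this bound, as it must.

## IV. ANTICOHERENT, CYCLIC AND NEMATIC DROPLETS

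For $f\ge2$ and $q=0$, the cone $\mathcal M$ contains inequivalent spinors, and the fluctuations choose among them.

First let the residual interaction be spin independent, $X=c_0<0$. The bracket in Eq. (6) is strictly convex in $x=\sigma_\nu\hat w$, since with $A=k^2$ its second derivative is

$$
\frac1A-\frac{A^2}{(A^2+2Ax)^{3/2}}>0\qquad(x>0).
$$

At fixed $\sum_\nu\sigma_\nu$, the energy is therefore lowest exactly when $\sigma_1=\sigma_2=\sigma_3$. Such spinors are called second-order anticoherent [12]. They exist for every integer $f\ge2$, as shown by

$$
\frac{|2\rangle+\sqrt2\,|-1\rangle}{\sqrt3}\quad(f=2),\qquad
\sqrt{\tfrac{f+1}{6f}}\,\big(|f\rangle+|-f\rangle\big)+\sqrt{\tfrac{2f-1}{3f}}\,|0\rangle\quad(f\ge3).
$$

The same spinor is optimal at all densities. Thus Eq. (4) again reduces to a scalar problem, and every minimizer is anticoherent wherever it is nonzero. This holds for any shape of $w$. In the contact limit,

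$$
e_0=\frac{c_0\rho^2}2+\frac{3\alpha}2\Big[\frac{f(f+1)c_1\rho}3\Big]^{5/2},\qquad
\rho_{\rm bulk}=\frac{4c_0^2}{81\alpha^2[f(f+1)c_1/3]^5}.
$$

For spin 2 we can treat every rotation-invariant residual interaction. Up to a multiple of $\mathbf F_1\cdot\mathbf F_2$, whose expectation vanishes on $\mathcal M$, it is $X=c_0+c_2P_0$, with $P_0$ the singlet projector. Write $\langle P_0\rangle_u=s^2\rho^2/5$, where $0\le s\le1$. On the channels $S=0,2,4$ one has

$$
(\mathbf F_1\cdot\mathbf F_2)^2=12+\mathbf F_1\cdot\mathbf F_2+30P_0 .
$$

Hence $\sum\sigma_\nu=6\rho$ and $\sum\sigma_\nu^2=(12+6s^2)\rho^2$. Hölder's inequality gives

$$
\sum_\nu\sigma_\nu^{5/2}\ge\frac{(\sum\sigma_\nu^2)^{3/2}}{(\sum\sigma_\nu)^{1/2}}=12\sqrt2\,\Big(1+\frac{s^2}2\Big)^{3/2}\rho^{5/2}.\tag{9}
$$

Equality requires all nonzero $\sigma_\nu$ to be equal. This leaves only the cyclic state, with $\sigma=(2,2,2)\rho$ and $s=0$, and the uniaxial nematic state $|0\rangle$, with $\sigma=(3,3,0)\rho$ and $s=1$.

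Along a ray, $e_0/\rho=-A\rho+B\rho^{3/2}$ with $A=-(c_0+c_2s^2/5)/2$. For $A>0$ its minimum is $-4A^3/27B^2$, reached at $\sqrt\rho=2A/3B$. By Eq. (9), we must maximize $A/(1+s^2/2)$. This ratio is monotone in $s^2$, and Eq. (9) is saturated at both endpoints. Therefore

$$
\mu_0=-\frac1{3888\,\alpha^2c_1^5}\Big[\max\Big\{0,\ -c_0,\ -\frac23\Big(c_0+\frac{c_2}5\Big)\Big\}\Big]^3.\tag{10}
$$

Whenever $\mu_0<0$, the liquid is cyclic for $c_2>5c_0/2$ and uniaxial nematic for $c_2<5c_0/2$. On the line $c_2=5c_0/2<0$, no other spinor is optimal, so the transition is first order. There the nematic values of $A$ and $B$ exceed the cyclic ones by factors $3/2$ and $(3/2)^{3/2}$. It follows that

$$
\rho_{\rm nematic}/\rho_{\rm cyclic}=2/3 .
$$

Statement (iii) with $Y=1$ and $Y=P_0$ expresses both jumps through many-body pair correlations.

In a spin-2 *gas*, fluctuations are known to select the uniaxial state among the nematics [13] and to shift the cyclic boundary slightly away from its MF position $c_2=0$ [4,14]. In the self-bound liquid, this shift is as large as the MF attraction itself.

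## V. DISCUSSION AND CONCLUSION

In our limit, the scattering lengths are of order $\lambda$, the density is of order $\lambda^{-1}$, and the droplet size is of order $\lambda^{-1/2}$. The gas parameter is therefore small, of order $\lambda^2$, although many atoms lie within the range of the potential. The contact limit is taken after $\lambda\to0$. The theorem gives no convergence rate, does not cover hard-core potentials, and does not establish convergence of the density profile. An experiment would still need the near cancellation of couplings discussed in Ref. [3].

The sign of the spin coupling is essential. If $w$ is replaced by $-w$, a polarized product state in a small ball has energy at most $-c\lambda N^2+CN$ for small $\lambda$. In this model, the droplets proposed in Ref. [3] for ferromagnetic coupling can therefore be at most metastable.

In conclusion, for antiferromagnetic coupling, droplets stabilized by spin fluctuations are true bound states of the many-body Hamiltonian. Their energy follows from a single functional for all integer spins and Zeeman shifts. For $f\ge2$, the fluctuations that stabilize the liquid also determine its spin order.

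## APPENDIX A: THE VARIATIONAL PROBLEM

In Lemmas 1 and 2, $e$ is any continuous function on $\mathcal M$ with

$$
-C\min(|u|^2,|u|^4)\le e(u)\le C(|u|^4+|u|^5).
$$

We set $e=+\infty$ outside $\mathcal M$. Multiplication by scalar cutoffs preserves $\mathcal M$, so bounded, compactly supported fields suffice in Eq. (4).

**Lemma 1.** *$E$ is continuous, nonpositive, nonincreasing and subadditive. It vanishes for small $m$, and $E(m)/m\to\mu$ as $m\to\infty$. If $E(m)<0$, then $E(m)<E(m')+E(m-m')$ for $0<m'<m$.*

*Proof.* By dilation,

$$
\frac{E(m)}m=\inf_{\|u\|_2=1}\Big[m^{-2/3}\|\nabla u\|_2^2+\int e(u)\Big].
$$

Thus $E$ is concave and $E(m)/m$ is nonincreasing. Spreading $u$ out gives $E\le0$, and flat-top fields give the limit $\mu$. From $e\ge-C|u|^{10/3}$ and the Gagliardo-Nirenberg inequality, $\int e(u)\ge-C\|\nabla u\|_2^2$. So $E=0$ for small $m$. If $E(m)<0$, the same bound keeps $\|\nabla u\|_2$ away from zero on minimizing sequences. Then $E(m)/m$ is strictly decreasing wherever it is negative, which gives the last claim. ∎

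The next lemma is a concentration-compactness argument [15].

**Lemma 2.** *Suppose $V_j(u)\ge-C\min(|u|^2,|u|^4)$, and $\liminf V_j(z_j)\ge e(z)$ whenever $z_j\to z$ in $\mathbb C^d$. Let $u_j$ be bounded in $H^1$, with $\limsup\|u_j\|_2^2\le m$ and $\|u_j-\bar u_j\|_2\to0$. Then*

$$
\liminf\int\big[|\nabla u_j|^2+V_j(\bar u_j)\big]\ge E(m).
$$

*Proof.* Assume the lower limit is finite and pass to a subsequence attaining it. Call a unit lattice cube heavy if it carries mass at least $\eta$. The number of heavy cubes is bounded. Along a subsequence, they stay within a bounded distance of finitely many lattice points $y_j^i$ whose mutual distances diverge. We may also assume that $u_j(\cdot+y_j^i)\to u^i$ weakly in $H^1$, with the translates of $\bar u_j$ converging locally in $L^2$ and almost everywhere. Then $\sum_i\|u^i\|_2^2\le m$.

Take a cube $\Omega$ so large that the sets $\Omega+y_j^i$ contain all heavy cubes. Outside these sets, use

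$$
V_j(\bar u_j)\ge-C|u_j|^{10/3}-C|u_j-\bar u_j|^2 .
$$

The Gagliardo-Nirenberg inequality on each remaining unit cube bounds the integral below by $-C\eta^{2/3}-o(1)$. Inside, Fatou's lemma and weak lower semicontinuity give at least $\sum_i\int_\Omega[|\nabla u^i|^2+e(u^i)]$. In particular, $u^i\in\mathcal M$ almost everywhere. Let $\Omega$ increase to $\mathbb R^3$, apply Lemma 1, and let $\eta\to0$. ∎

*Proof of Eq. (7).* Substitute $\delta u(\delta^{3/2}x)$ for the field. The rescaled energy density is Eq. (6) with $\hat w(k)$ replaced by $\hat w(\delta k)$. Call it $V_\delta$. With $x=\sigma_\nu\hat w(\delta k)$, its integrand lies between $0$ and

$$
\frac{x^2(q_\nu+x)}{2k^2(k^2+q_\nu+x)}.
$$

By dominated convergence, $V_\delta\to e_0$ uniformly on bounded subsets of $\mathcal M$. This gives the upper bound for $E_\delta$.

The second form of $\omega$ shows that $V_\delta/|u|^4$ is nondecreasing along rays. Also, $e_0>0$ on a large sphere, because $I\ge1$. Hence, for small $\delta$, $V_\delta\ge0$ outside a fixed ball, while $|V_\delta|\le C|u|^4$ inside it. Lemma 2 now gives the lower bound. The statements about $\mu_\delta$ follow from uniform convergence of $V_\delta/|u|^2$ on this ball. ∎

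## APPENDIX B: UPPER BOUND

We use a locally squeezed condensate, as in Solovej's treatment of the charged gas [11]. Write $d\Gamma$ for second quantization and $\hat\phi(h)=\hat c(h)+\hat c^\dagger(h)$. For a single mode, a squeezed vacuum attains

$$
\inf\operatorname{spec}\Big[A\hat c^\dagger\hat c+\frac x2(\hat\phi^2-1)\Big]=-\frac12\omega(A,x).\tag{B1}
$$

Separating clusters gives $E_{n+n'}\le E_n+E_{n'}$. Since $E_1=0$, the sequence $E_n$ is nonincreasing.

Take a bounded, compactly supported $u\in H^1(\mathbb R^3;\mathcal M)$ with $\|u\|_2^2<m$. Set $u_\lambda(x)=u(\sqrt\lambda x)$ and $\psi=\lambda^{-1/2}u_\lambda$. Divide space into boxes $B$ of fixed side $\ell$. By Poincaré's inequality, we can choose a value $u_B\in\mathcal M$ of $u_\lambda$ in each box so that the step function $\bar u$ satisfies

$$
\|u_\lambda-\bar u\|_2^2\le C\ell^2\|\nabla u_\lambda\|_2^2=O(\lambda^{-1/2}).
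$$

In each box, choose the spin axes belonging to $u_B$. Let $\chi_k$ be the Dirichlet modes with $|k|\le k_0$, and put

$$
w_k=\langle\chi_k,w*\chi_k\rangle=\hat w(k)+O(1/\ell),\qquad w_k\ge0 .
$$

For $\sigma_\nu>0$, place the mode $\chi_k\otimes F^\nu u_B/\sqrt{\sigma_\nu}$ in the ground state of Eq. (B1) with $A=k^2+q_\nu$ and $x=\sigma_\nu w_k$. Leave all other modes empty. Our trial state is this product state, displaced by the condensate $\psi$. Before the displacement, odd moments vanish and all local moments are bounded independently of $\lambda$.

The one-body energy is $\lambda^{-3/2}\int|\nabla u|^2$ plus the one-body energy of the squeezed modes. The $G$ interaction contributes $\frac12\lambda^{-3/2}[\int\langle G\rangle_u+o(1)]$, since all terms containing fluctuations are $O(\lambda)$ per unit volume.

Write $g_y=g(\cdot-y)$. Because $\psi$ is unmagnetized, the displacement turns $\hat S_y^\nu$ into $\hat\phi(g_yF^\nu\psi)+d\Gamma(g_yF^\nu)$. The square of the second term contributes $O(\lambda^{-1/2})$ to the energy, and the cross term has zero mean. In the first term we replace $u_\lambda$ by $\bar u$, at a cost

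$$
C\|u_\lambda-\bar u\|_2\big(\|u_\lambda\|_2+\|\bar u\|_2\big)=O(\lambda^{-1}).
$$

Different boxes are uncorrelated. Each box then contributes

$$
b|u_B|^2\ell^3+\frac12\sum_{\nu,k}\sigma_\nu w_k\big(\langle\hat\phi_{k\nu}^2\rangle-1\big).
$$

The first terms cancel the self-energy in Eq. (2) to leading order. By Eq. (B1), the fluctuation energy of the box is $-\frac12\sum_{\nu,k}\omega(k^2+q_\nu,\sigma_\nu w_k)$. Taking $\lambda\to0$, then $\ell\to\infty$, and then $k_0\to\infty$, we obtain

$$
\lambda^{3/2}\langle H\rangle\to\int|\nabla u|^2+e(u).
$$

Finally, the particle number $\hat n$ has mean $\lambda^{-5/2}(\|u\|_2^2+o(1))$ and variance $O(\lambda^{-5/2})$. Thus $\hat n>N$ has probability $O(\lambda^{5/2})$. Using $E_n\ge E_N$ for $n\le N$, and $E_n\ge-\lambda bn$ otherwise, gives $\langle H\rangle\ge E_N-O(\lambda^{-1/4})$. Together with Lemma 1, this proves $\limsup\lambda^{3/2}E_N\le E(m)$.

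## APPENDIX C: LOWER BOUND

We follow Lieb and Solovej [11] in splitting the kinetic energy into a lattice part and a part inside small boxes. We treat the constant modes with coherent states [16], keeping their full spinor structure.

### 1. Separation of scales

Again use boxes of side $\ell$, now with Neumann modes $\chi_k$, $k\in(\pi/\ell)\mathbb N_0^3$. Call $k$ axial if it has exactly one nonzero component. For $\psi\in H^1$, let $\psi_B=\ell^{-3/2}\int_B\psi$. Then

$$
\ell^{-2}\sum_{\langle BB'\rangle}|\psi_B-\psi_{B'}|^2\le\sum_B\sum_{k\ \rm axial}k^2|\langle\chi_k,\psi\rangle|^2.\tag{C1}
$$

To see this, average $\psi$ over the cross section of a column of boxes, obtaining a function $\bar\psi$ of one variable. The difference of adjacent box averages is $\int T\bar\psi'$, where $T$ is a tent function of height one and integral $\ell$. Its square is at most $\ell\int T|\bar\psi'|^2$. The tents sum to one, which proves Eq. (C1).

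Let $h$ be the Neumann Laplacian with its axial eigenvalues divided by $\ell$. Its gap is $\pi^2/\ell^3$. Let $\hat a_B$ be the $d$ annihilation operators of the constant mode, and let $B^\circ$ be the concentric cube of side $\ell-2r$. Dropping nonnegative terms in Eqs. (1) and (2) gives

$$
H\ge\frac{1-1/\ell}{\ell^2}\sum_{\langle BB'\rangle}(\hat a_B-\hat a_{B'})^\dagger(\hat a_B-\hat a_{B'})+\sum_BH_B,\tag{C2}
$$

$$
H_B=d\Gamma(h+Q)+\frac\lambda2\sum_\nu\int_{B^\circ}(\hat S_y^\nu)^2dy-\lambda b\,n+\lambda^2U_B .
$$

Here $n$ is the particle number in $B$, and $U_B$ is the interaction $vG$ within $B$.

### 2. A single box

Put $\kappa=\lambda/\ell^3$. With coherent states $|z\rangle$ of the constant modes, define

$$
\operatorname{Op}(\Phi)=\pi^{-d}\int_{\mathbb C^d}\Phi(\sqrt\kappa z)\,|z\rangle\langle z|\,dz .
$$

This map preserves positivity and puts polynomials in antinormal order. If the constant modes hold $n_0$ particles, then $|z|^2$ has a gamma distribution of shape $n_0+d$.

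**Lemma 3.** *Allow $G\ge0$, and fix $\rho_+,\eta>0$. Let $\Phi$ be bounded, continuous and phase invariant, with $\Phi\le e$ on $\mathcal M\cap\{|u|^2\le2\rho_+\}$. For $\ell$ large and $\lambda<\lambda_0(\ell)$,*

$$
H_B\ge\ell^3[\operatorname{Op}(\Phi)-\eta]\qquad\text{on all sectors }\kappa n\le\rho_+ .
$$

*Proof.* We need only consider states with $\langle H_B\rangle\le\ell^3\sup|\Phi|$. By the gap of $h$, the number $\hat n_+$ of particles outside the constant modes then has bounded expectation. In steps (a) and (b), constants may depend on $\ell$ and on an auxiliary parameter $p$.

*(a) Spin fluctuations.* Let $\bar S^\nu$ and $\bar g$ be the averages of $\hat S_y^\nu$ and $g_y$ over $y\in B^\circ$. Then

$$
\int_{B^\circ}(\hat S_y^\nu)^2=|B^\circ|(\bar S^\nu)^2+\int_{B^\circ}(\hat S_y^\nu-\bar S^\nu)^2 .
$$

The function $\tilde g_y=g_y-\bar g$ has zero integral. Hence $\sqrt\lambda(\hat S_y^\nu-\bar S^\nu)$ is the sum of two operators. The first is $\hat\phi(\tilde g_yF^\nu u)$ with $u$ replaced by $\sqrt\kappa\hat a_B$. The second is $\sqrt\lambda$ times a bounded one-body operator, second quantized on the excited modes.

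Let $K=d\Gamma(h+Q)$ on the Fock space of the excited modes. It has compact resolvent, so its spectral projector $\Pi_p$ onto $[0,p]$ has finite rank. We use

$$
(\hat S-\bar S)^2\ge(\hat S-\bar S)\,\Pi_p\,(\hat S-\bar S).
$$

After multiplication by $\Pi_p$, the first operator above is $O(1)$ in norm and the second is $O(\sqrt\lambda)$. Antinormal ordering of $\sqrt\kappa\hat a_B$ costs $O(\lambda)$. Therefore

$$
K+\frac\lambda2\sum_\nu\int_{B^\circ}(\hat S^\nu_y-\bar S^\nu)^2\ge\operatorname{Op}(K_p)-O(\sqrt\lambda),
$$

where the operator-valued symbol is

$$
K_p(u)=K+\frac12\sum_\nu\int_{B^\circ}\hat\phi(\tilde g_yF^\nu u)\,\Pi_p\,\hat\phi(\tilde g_yF^\nu u)\,dy .
$$

*(b) The remaining terms.* For small $\lambda$,

$$
\frac\lambda2|B^\circ|\sum_\nu(\bar S^\nu)^2+\hat a_B^\dagger Q\hat a_B\ge p\Big[\frac{\lambda^2}{c_1}\sum_\nu(\bar S^\nu)^2+\kappa\,\hat a_B^\dagger Q\hat a_B\Big].
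$$

In $\lambda^2(\bar S^\nu)^2$ and $\lambda^2U_B$ we may keep only the constant modes. By Cauchy-Schwarz, the error is at most $C\lambda^2n^{3/2}(1+\langle\hat n_+\rangle)^{1/2}=O(\sqrt\lambda)$. Antinormal ordering again costs $O(\lambda)$. We obtain $\langle H_B\rangle\ge\langle\operatorname{Op}(J_p)\rangle-o(1)$, with the scalar function

$$
J_p(u)=\inf\operatorname{spec}K_p(u)+\ell^3\Big[\frac{v_\ell}2\langle G\rangle_u-b|u|^2\Big]+p\big[|\langle u,\mathbf Fu\rangle|^2+\langle u,Qu\rangle\big].
$$

Here $v_\ell=\ell^{-3}\iint_{B\times B}v=1-O(1/\ell)$.

The functions $J_p$ are continuous, increase with $p$, and are at least $-b\ell^3|u|^2$. Outside $\mathcal M$ they tend to $+\infty$. By monotone convergence and compactness of the resolvent, $\inf\operatorname{spec}K_p(u)$ tends to the ground state energy of the quadratic Hamiltonian $K_\infty(u)$, in which $\Pi_p$ is replaced by $1$.

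*(c) The quadratic Hamiltonian.* For $u\in\mathcal M$, the three spin directions decouple, and the other spin components contribute nonnegative energy. Each direction has the Hamiltonian

$$
d\Gamma(D)+\frac\sigma2\int_{B^\circ}\hat\phi(\tilde g_y)^2dy,\qquad D=h+q_\nu,\quad\sigma=\sigma_\nu,
$$

on the nonconstant modes. Put $W=\int_{B^\circ}|\tilde g_y\rangle\langle\tilde g_y|\,dy$.

For $y\in B^\circ$ we have $\langle\chi_k,g_y\rangle=\hat g(k)\chi_k(y)$. Subtracting the mean $\bar g$ only lowers $W$. Consequently $W\le W_0$, where $W_0$ is diagonal with entries $\hat w(k)$. Moreover,

$$
\operatorname{tr}W=|B^\circ|\big(\|g\|_2^2-\|\bar g\|_2^2\big)\ge|B^\circ|\,\|g\|_2^2-\|g\|_1^2 .
$$

States involving finitely many modes form a form core. On any finite set of modes, the harmonic oscillator formula gives the lowest energy $\mathcal J(W)+\frac\sigma2\operatorname{tr}W$. The last trace is over all modes, while

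$$
\mathcal J(W)=\frac12\operatorname{tr}\Big[\big(D^2+2\sigma D^{1/2}WD^{1/2}\big)^{1/2}-D-\sigma W\Big]
$$

is evaluated with the matrices compressed to the finite set. The functional $\mathcal J$ is nonincreasing in $W$. Indeed, its derivative in a direction $W'\ge0$ is

$$
\frac\sigma2\operatorname{tr}\Big\{\Big[D^{1/2}\big(D^2+2\sigma D^{1/2}WD^{1/2}\big)^{-1/2}D^{1/2}-1\Big]W'\Big\}\le0,
$$

by operator monotonicity of the square root. Replacing $W$ by $W_0$ in $\mathcal J$ yields

$$
\inf\operatorname{spec}K_\infty(u)\ge b|u|^2\ell^3-C\ell^2-\frac12\sum_\nu\sum_{k\ne0}\omega\big(h_k+q_\nu,\sigma_\nu\hat w(k)\big).
$$

Since $\omega\le\sigma_\nu\hat w$, the axial modes contribute only $O(\ell)$. The rest is a Riemann sum for Eq. (3), uniformly for $|u|^2\le2\rho_+$. For large $\ell$, we thus have $\lim_pJ_p\ge\ell^3(e-\eta/4)$ on this part of $\mathcal M$.

*(d) Conclusion.* The open sets $\{J_p>\ell^3(\Phi-\eta/2)\}$ increase with $p$ and cover the compact ball $|u|^2\le2\rho_+$. One value of $p$ therefore works on the whole ball. Since $\kappa n\le\rho_+$, the gamma distribution gives the exterior of the ball a weight that tends to zero, also when weighted by $|u|^2$. ∎

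Two further estimates cover high and low densities.

*High density.* Divide $B$ into cubes of fixed small size on which $v\ge v(0)/2$. This gives $U_B\ge cn^2/\ell^3-Cn$, and so

$$
H_B\ge\lambda n\,(c\kappa n-b-C\lambda).\tag{C3}
$$

*Low density.* For $0<\rho_-<1$, large $\ell$ and small $\lambda$,

$$
H_B\ge-C\rho_-\lambda n\qquad\text{if }\kappa n\le\rho_-,\tag{C4}
$$

with $C$ independent of $\rho_-$ and $\ell$. To prove this, drop $U_B$ and call the lowest energy $\epsilon_n(\lambda)$. It is concave in $\lambda$ and vanishes at $\lambda=0$. With $\lambda'=\rho_-\ell^3/n\ge\lambda$, we get $\epsilon_n(\lambda)\ge(\lambda/\lambda')\epsilon_n(\lambda')$.

For $n\ge n_1(\ell)$, apply Lemma 3 at coupling $\lambda'$, with $G=0$, $\rho_+=\rho_-$, $\eta=\rho_-^2$ and the constant function $\Phi=-C\rho_-^2$. It gives $\epsilon_n(\lambda')\ge-C\rho_-^2\ell^3$, which proves Eq. (C4) for these $n$.

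For the finitely many $n<n_1$, use first-order perturbation theory. The compression of $\sum_\nu(\hat S_y^\nu)^2$ to the constant modes is

$$
\frac{2bn}{\ell^3}+\frac{c_1}{\ell^6}\sum_{i\ne j}\mathbf F_i\cdot\mathbf F_j\ge\frac{2bn}{\ell^3}-\frac{Cn}{\ell^6}.
$$

Thus $\epsilon_n(\lambda)\ge-C\lambda n/\ell-O(\lambda^2)$, which suffices once $\ell\ge1/\rho_-$.

### 3. A bound valid at all densities

Choose $C$ so that $e\ge-C\min(|u|^2,|u|^4)$, and define

$$
V_j(u)=\max\Big\{-C\min(|u|^2,|u|^4),\ \min\big[j,\ \inf_{u'\in\mathcal M}\big(e(u')+j|u-u'|\big)\big]\Big\}.
$$

These functions are bounded, continuous and phase invariant, and they vanish at $0$. They increase to $e$ on $\mathcal M$ and to $+\infty$ elsewhere. Hence they satisfy the hypotheses of Lemma 2.

Fix $j$ and put $\varepsilon=1/j$. The map $\theta(u)=(1-t/|u|)_+u$ is 1-Lipschitz and preserves $\mathcal M$. For small enough $t$, the function $\Phi=V_j\circ\theta$ satisfies $\Phi\le e+\varepsilon|u|^2$ on $\mathcal M$. This follows from $|e|\le C|u|^4$ near zero, from $e\ge j$ at large $|u|$, and from uniform continuity in between.

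For large $\ell$ and small $\lambda$, we claim that on every sector

$$
H_B\ge\ell^3\operatorname{Op}(V_j\circ\theta)-C\varepsilon\lambda n-e^{-c/\lambda},\tag{C5}
$$

with $C$ independent of $j$, $t$ and $\ell$. Set $\rho_-=\min(\varepsilon,t^2/2)$ and consider three ranges.

- For $\kappa n\le\rho_-$, $\operatorname{Op}(\Phi)$ is exponentially small, because $\Phi=0$ for $|u|\le t$. Equation (C4) gives the claim.
- For $\kappa n\ge\rho_+$, with $\rho_+$ large enough, Eq. (C3) gives $H_B\ge\ell^3\sup|\Phi|$.
- In between, apply Lemma 3 to $\Phi-\varepsilon\min(|u|^2,2\rho_+)$ with $\eta=\varepsilon\rho_-$.

### 4. Restriction to a finite volume

To sum the exponentially small errors, we confine the particles to a volume polynomial in $1/\lambda$. Let $R=N^2$. Take an $R$-periodic, 1-Lipschitz function $0\le\vartheta\le1$ that vanishes within distance $r$ of the faces of a cubic grid of spacing $R$ and equals one beyond distance $r+1$.

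Put $\Theta_s=\prod_i\vartheta(x_i-s)$. Averaging over the shift $s$ gives

$$
\overline{\Theta_s^2}\ge1-CN/R,\qquad\overline{|\nabla\Theta_s|^2}\le CN/R .
$$

Normalize $\Theta_s$ by $(\overline{\Theta_s^2})^{1/2}$ to obtain a partition of unity. The IMS localization formula then has error at most $CN/R$.

In each localized state, different grid cells do not interact. At most $N$ cells are occupied at a time, and they can be translated into one cube of side $NR$. Up to an error $o(1)$, we may therefore assume that the state is supported in this cube. Below we sum over the boxes covering it, together with one layer of empty boxes.

### 5. The gradient energy

The coherent states of all these boxes define a probability distribution for $u_B=\sqrt\kappa z_B$. Write $\theta_B=\theta(u_B)$, and set $\theta_B=0$ on all other boxes. For one bond, let $z_\pm=(z_B\pm z_{B'})/\sqrt2$. Then

$$
|\theta_B-\theta_{B'}|^2\le2\kappa|z_-|^2\,\mathbb 1\big(|z_+|^2+|z_-|^2\ge t^2/\kappa\big).
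$$

The quantization of the right side is diagonal in the occupations $n_{(\pm)}$ of these modes. Its value is

$$
2\kappa\,(n_{(-)}+d)\,\mathbb P(Z\ge t^2/\kappa),
$$

where $Z$ is a gamma variable of shape $n_{(+)}+n_{(-)}+2d+1$. The probability is exponentially small if both occupations vanish. Otherwise Markov's inequality bounds it by $C\kappa(n_{(+)}+n_{(-)})/t^2$. Hence

$$
\operatorname{Op}\big(|\theta_B-\theta_{B'}|^2\big)\le\kappa(\hat a_B-\hat a_{B'})^\dagger(\hat a_B-\hat a_{B'})+\frac{C\kappa^2}{t^2}(n_B+n_{B'})+e^{-c/\lambda}.\tag{C6}
$$

Bonds leaving the empty layer contribute exponentially little. With $a=\ell\sqrt\lambda$, Eqs. (C2), (C5) and (C6) give

$$
\lambda^{3/2}\langle H\rangle\ge\mathbb E\,\mathcal L-Cm\big(\varepsilon+t^{-2}\ell^{-5}\big)-o(1),
$$

$$
\mathcal L=\Big(1-\frac1\ell\Big)a\sum_{\langle BB'\rangle}|\theta_B-\theta_{B'}|^2+a^3\sum_BV_j(\theta_B).
$$

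Next consider the mass $\mathfrak m=a^3\sum_B|\theta_B|^2$. Given the constant-mode occupations, the $|z_B|^2$ are independent gamma variables. Boxes with occupation below $t^2/2\kappa$ contribute exponentially little to $\mathbb E\,\mathfrak m$. There are at most $2\kappa N/t^2$ other boxes. Their contribution is at most $\lambda^{5/2}$ times a gamma variable of shape $N(1+2d\kappa/t^2)$.

It follows that $\mathbb E[\mathfrak m\,\mathbb 1(\mathfrak m>m+\varepsilon)]\to0$. Since $\mathcal L\ge-C\mathfrak m$, and $\mathcal L=0$ for the zero field,

$$
\mathbb E\,\mathcal L\ge\inf_{\mathfrak m\le m+\varepsilon}\mathcal L-o(1).
$$

Now let $j\to\infty$. Choose $\ell_j\to\infty$ so that $t_j^{-2}\ell_j^{-5}\to0$. Then choose $\lambda_j$, along a sequence realizing $\liminf\lambda^{3/2}E_N$, so small that $a_j\to0$ and all $o(1)$ errors vanish. For near minimizers of $\mathcal L$, the discrete gradient energy is bounded.

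Let $\bar u_j$ be the corresponding step function on the lattice of spacing $a_j$, and let $u_j$ be its trilinear interpolation. By convexity, $\|u_j\|_2^2\le\mathfrak m$, and $\|\nabla u_j\|_2^2$ is at most the discrete gradient energy. Also $\|u_j-\bar u_j\|_2=O(a_j)$. Lemma 2 gives $\liminf\lambda^{3/2}E_N\ge E(m)$. Together with Appendix B, this proves (i). ∎

## APPENDIX D: BULK LIQUID AND BOUND STATES

*Proof of (ii).* Split the $N$ particles into groups of size $\lfloor m\lambda^{-5/2}\rfloor$ and a remainder. Subadditivity and (i) give $\limsup E_N/\lambda N\le E(m)/m$, which tends to $\mu$ as $m\to\infty$.

For the lower bound, fix $\varepsilon>0$. Apply Lemma 3 with $\Phi=\mu\min(|u|^2,2\rho_+)$ and $\eta=\varepsilon^2$. Combine it with Eq. (C3) for large $\rho_+$ and with Eq. (C4) for $\rho_-=\varepsilon$. This gives $H_B\ge(\mu-C\varepsilon)\lambda n$ on every sector. Dropping the first term of Eq. (C2) and summing over boxes proves $E_N\ge(\mu-C\varepsilon)\lambda N$, uniformly in $N$. ∎

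*Proof of (iii).* Call the correlation in the statement $\mathcal C$. For small real $t$, the operator $G+tY$ is positive. Let $\mu(t)$ be its bulk energy. By (ii) and the variational principle,

$$
\mu(t)\le\mu+t\,\mathcal C+o(1).
$$

Near $t=0$, $\mu(t)$ is a minimum over a compact set of continuous functions that are affine in $t$. Its right and left derivatives at zero are therefore the smallest and largest values of $\langle Y\rangle_u/2|u|^2$ over the minimizers. Letting $t\to0^\pm$ proves the claim. ∎

*Proof of (iv).* We use the HVZ theorem for bosons [17]: with the center of mass removed, the essential spectrum of $H_n$ begins at $\min_{0<k<n}(E_k+E_{n-k})$.

Among all partitions $N=\sum_iN_i$ with $E_N=\sum_iE_{N_i}$, choose one with the most parts. Every part with $N_i\ge2$ then has energy strictly below this threshold, and so has a ground state.

Suppose that, along a subsequence, the largest part is at most $(1-\eta)N$, with $0<\eta<1/3$. Some union of parts then has a size $k\in[\eta N,(1-\eta)N]$. Subadditivity forces $E_N=E_k+E_{N-k}$. Passing to the limit with (i) gives $E(m)=E(m')+E(m-m')$ for some $0<m'<m$. This contradicts Lemma 1, so the largest part is $N-o(N)$. ∎
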